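\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}

\def\BA{{\mathbb A}}\def\BF{{\mathbb F}}\def\BZ{{\mathbb Z}}
\def\CA{{\mathcal A}}\def\CB{{\mathcal B}}\def\DD{{\mathcal D}}
\def\CM{{\mathcal M}}\def\CO{{\mathcal O}}\def\CS{{\mathcal S}}
\def\CV{{\mathcal V}}\def\CW{{\mathcal W}}\def\CY{{\mathcal Y}}
\def\ml{{\mathsf l}}\def\mr{{\mathsf r}}
\def\sL{{\mathsf L}}\def\sR{{\mathsf R}}
\def\sU{{\mathsf U}}\def\sV{{\mathsf V}}
\def\sx{{\mathsf x}}\def\sw{{\mathsf w}}\def\sh{{\mathsf h}}
\def\bs{{\mathbf s}}\def\bv{{\mathbf v}}\def\bm{{\mathbf m}}
\def\Fr{\operatorname{Fr}}\def\Br{\operatorname{Br}}
\def\St{\operatorname{St}}\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}\def\sgn{\operatorname{sgn}}

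\begin{document}
\title[The Brauer class of differential operators]
{The Brauer class of differential operators on quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanisaki showed that the ring of differential operators on a quantized flag manifold at a complex root of unity is an Azumaya algebra which splits on Springer fibers, under coprimality conditions on the order $\ell$ of the root.
We prove over an arbitrary field that the Azumaya property holds exactly when $\ell$ is odd, and we compute the Brauer class at every point.
It is the obstruction to lifting the equation of the multiplicative Grothendieck--Springer variety to a metaplectic group.
This gives a splitting criterion on every regular scheme over the spectrum of the center.
We deduce that the algebra splits \'etale locally over the base.
We also show that its class does not descend to the base, and that in rank at least two it does not split over the inverse image of a certain curve.
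\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} based their study of modular representations on two properties of crystalline differential operators on a flag manifold: they form an Azumaya algebra over their center, and this algebra splits near each Springer fiber.
Backelin and Kremnizer \cite{BK} and Tanisaki \cite{T1} found counterparts for quantum groups at complex roots of unity.
Theorems 0.1--0.3 of \cite{T1} determine the center, establish the Azumaya property everywhere, and give the splitting on Springer fibers.
There the order $\ell$ of the parameter is odd, prime to the index of the root lattice in the weight lattice, and prime to $3$ in the exceptional types.
The later account \cite{T2} includes formal neighborhoods of the fibers. To cover all fibers it also requires $\ell$ to be prime to $5$ in type $E_8$.

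These results leave two questions: for which parameters is the ring an Azumaya algebra, and where else does it split?
We answer the first over any field. We answer the second for regular schemes by computing the Brauer class.

\subsection{}
Let $\Delta$ be a reduced irreducible root system with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ $(i\in I)$, root lattice $Q$, weight lattice $\Lambda$ and Weyl group $W$.
Short roots have $(\alpha,\alpha)=2$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $d=\max_i d_i$.
Let $\Bbbk$ be any field and $\zeta'\in\Bbbk$ a root of unity.
Put $\zeta=(\zeta')^{|\Lambda/Q|}$ and $\zeta_i=\zeta^{d_i}$, and let $\ell$ be the order of $\zeta$.
Our only standing hypothesis is the usual one for the De Concini--Kac algebra to have its root vectors:
\begin{equation}\label{eq:standing}
\zeta^{2m}\ne1\qquad(1\leqq m\leqq d).
\end{equation}
Among odd orders it excludes only $\ell=1$, and $\ell=3$ in type $G_2$.

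Let $A_\zeta$ be the homogeneous coordinate algebra of the quantized flag manifold and $D_\zeta$ Tanisaki's $\Lambda$-graded ring of differential operators. The definitions are recalled in Sections 2 and 3.
Inverting the set $\CS$ of highest weight vectors of $A_\zeta$ gives the ring $(\CS^{-1}D_\zeta)(0)$ of differential operators on the big cell.

Suppose that $\ell$ is odd.
Let $\ell_\alpha$ be the order of $\zeta^{(\alpha,\alpha)/2}$, write $\ell_i=\ell_{\alpha_i}$, and put
\[
\alpha^*=\ell_\alpha\alpha,\qquad \varpi_i^*=\ell_i\varpi_i,\qquad
\Lambda^*=\bigoplus_i\BZ\varpi_i^*,\qquad n=\prod_{\alpha>0}\ell_\alpha .
\]
Let $G$ be the split simply connected group over $\Bbbk$ with roots $\alpha^*$ and weight lattice $\Lambda^*$.
It has the maximal torus $H^*$ and Borel subgroups $B^\pm=H^*N^\pm$.
Put $H=\Spec\Bbbk[\Lambda]$, and let $\Fr:H\to H^*$ be dual to $\Lambda^*\subset\Lambda$.
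If $\ell$ is prime to $d$, then $G$ has root system $\Delta$ and $\Fr$ is identified with $t\mapsto t^\ell$.
The ring $D_\zeta$ defines a sheaf of algebras $\DD$ on $\CB=B^-\backslash G$, written $Fr_*\DD_{\CB_\zeta}$ in \cite{T1}.
Consider
\begin{gather*}
K=\{(n_+h,n_-h^{-1})\mid n_\pm\in N^\pm,\ h\in H^*\},\qquad \kappa(k_1,k_2)=k_1k_2^{-1},\\
\CV=\{(B^-g,k,t)\in\CB\times K\times H\mid g\kappa(k)g^{-1}\in\Fr(t)^2N^-\}.
\end{gather*}
The image of $\kappa$ is the open set $G^0=N^+H^*N^-$. Projections to $\CB$ are denoted by $p$.

\begin{theorem}\label{thm:A}
{\rm(i)} If $\ell$ is odd, the center of $\DD$ is $p_*\CO_\CV$, and the corresponding $\CO_\CV$-algebra $\tilde\DD$ is an Azumaya algebra of rank $n^2$.

{\rm(ii)} If $\ell$ is even, $(\CS^{-1}D_\zeta)(0)$ is not an Azumaya algebra over its center.
\end{theorem}

The proofs in \cite{T1} use Poisson geometry and the Azumaya locus of the quantized enveloping algebra.
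We use instead the left and right multiplications by quantum flag minors. They decompose $\tilde\DD$, on a dense open set, into a tensor product of symbol algebras indexed by the positive roots.
On the big cell every boundary divisor of this open set passes through a point at which the fiber can be computed directly, and this gives (i).

Let $\ell$ be odd for the rest of the introduction.
For a field $F\supset\Bbbk$, let $\tilde G(F)$ be Matsumoto's central extension of $G(F)$ by the $\ell$-torsion subgroup of the Brauer group $\Br(F)$.
We normalize it so that the standard lifts of the simple coroots satisfy
$\sh_i(u)\sh_i(v)=(u,v)_{\zeta_i^2}\,\sh_i(uv)$, where $(u,v)_{\zeta_i^2}$ is the class of a symbol algebra.
For a non-archimedean local field this is the $\ell$-fold metaplectic group.
The extension has a canonical section $\bs$ over $G^0(F)$ (see \S\ref{ss:meta}), and $G(F)$ acts on $\tilde G(F)$ by conjugation.
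Our main result is the following.

\begin{theorem}\label{thm:B}
For every field $F\supset\Bbbk$ and every point $\bv=(B^-g,k,t)\in\CV(F)$, the class in $\Br(F)$ of the fiber $\tilde\DD(\bv)$ is given by
\[
\bs\bigl(g\kappa(k)g^{-1}\bigr)=[\tilde\DD(\bv)]\cdot g\,\bs(\kappa(k))\,g^{-1}.
\]
Hence, if $Z\to\CV$ is a morphism from a regular integral noetherian scheme, the pullback of $\tilde\DD$ to $Z$ splits if and only if $\bs(g\kappa(k)g^{-1})=g\bs(\kappa(k))g^{-1}$ at the generic point of $Z$.
\end{theorem}

It follows that the class of $\tilde\DD$ has order exactly $\ell$, and that the class of every symbol algebra $(u,v)_\zeta$ occurs at a point of $\CV$ (Corollary \ref{cor:order}).
Thus splitting on fibers can fail over a field that is not algebraically closed. The next statement holds over all fields.

\begin{theorem}\label{thm:C}
There is a surjective \'etale morphism $K'\to K$ such that $\tilde\DD$ splits on $\CV\times_KK'$.
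\end{theorem}

We derive it from Theorem \ref{thm:B} by writing $\kappa(k)$, \'etale locally and up to conjugation, as a constant semisimple element times an $\ell$-th power that commutes with it.

Form $\CY=K\times_{H^*/W}H$ using the adjoint quotient of $\kappa(k)$ and the orbit of $\Fr(t)^2$, and let $\delta:\CV\to\CY$ be the projection.
For algebraically closed $\Bbbk$, Theorem \ref{thm:C} gives a splitting on the formal neighborhood of every fiber of $\delta$, with no coprimality condition and in every characteristic.
Two natural global strengthenings are false.

\begin{theorem}\label{thm:D}
Let $\Bbbk$ be algebraically closed.

{\rm(i)} There is no Azumaya algebra $\CA$ on $\CY$ with $[\delta^*\CA]=[\tilde\DD]$.

{\rm(ii)} If $|I|\geqq2$, there is a reducible curve $\Gamma\subset\CY$ such that $\tilde\DD$ does not split on $\delta^{-1}(\Gamma)$.
\end{theorem}

\subsection{}
Several ingredients come from earlier work.
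The two $R$-matrix formulas for right multiplication, their use in obtaining the equations of $\CV$, and the braid group action on $D_\zeta$ are from \cite{T1}.
For generic $q$, the description of the big cell by the $q$-boson algebra is due to Tanisaki \cite{T3}; we prove the integral form that we need.
The commutation rule for quantum flag minors is well known (see \cite{BZ}), and quantum tori are used to find Azumaya points in \cite{MNTY}.
The link between quantum tori and $K_2$ appears in Fock--Goncharov \cite{FG} and Kontsevich \cite{Ko}.
For Kauffman bracket skein algebras the generic Brauer class is expressed by a $K_2$-class in \cite{Sk}.
For crystalline differential operators, \'etale local splitting and descent to the base are studied by Kubrak and Travkin \cite{KT}.

Theorem \ref{thm:A}(ii) concerns the ring of \cite{T1}. We do not study the variants that could be attached at even order to the twisted algebras of Losev, Tsymbaliuk and Vu \cite{LTV}.

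Sections 1 and 2 collect the facts on quantum groups that we use.
Theorem \ref{thm:A}(ii) is proved in Section 3, Theorem \ref{thm:A}(i) in Section 4, Theorem \ref{thm:B} in Section 5, and the last two theorems in Section 6.

\subsection{}\label{ss:Br}
Brauer groups are written multiplicatively.
Let $u,v$ be units of a commutative $\Bbbk$-algebra and let $\epsilon\in\Bbbk^\times$ have order $m$.
Then $(u,v)_\epsilon$ denotes the Azumaya algebra with generators $\sU,\sV$ and relations $\sU^m=u$, $\sV^m=v$, $\sU\sV=\epsilon\sV\sU$, and also its class.
Over a field this class is bimultiplicative, $(u,1-u)_\epsilon=1$, and
\begin{equation}\label{eq:symb}
(u,v)_{\epsilon^r}^{\,r}=(u,v)_\epsilon\quad\text{if }\gcd(r,m)=1,\qquad
(u,v)_\epsilon^{\,r}=(u,v)_{\epsilon^r}\quad\text{if }r\mid m
\end{equation}
(see \cite{GS}).
An Azumaya algebra splits, that is, it is the endomorphism algebra of a vector bundle, exactly when its class is trivial.
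The Brauer group of a regular integral noetherian scheme embeds in that of its function field \cite[IV.2]{Mi}.

\section{Quantized enveloping algebras}

\subsection{}
Put $\BF={\mathbb Q}(q^{1/|\Lambda/Q|})$ and $q_i=q^{d_i}$.
Let $\BA$ be the localization of $\BZ[q^{\pm1/|\Lambda/Q|}]$ at the kernel of the specialization $q^{1/|\Lambda/Q|}\mapsto\zeta'$.
Replacing a subscript $\BA$ by $\zeta$ means applying $\Bbbk\otimes_\BA(\cdot)$, and fractional powers of $\zeta$ are taken using $\zeta'$.

We follow the conventions of \cite[Section 1]{T1} for the quantized enveloping algebra $U_\BF=\langle e_i,f_i,k_\lambda\rangle$ $(i\in I,\lambda\in\Lambda)$, its antipode $S$, the Drinfeld pairing $\tau$ and the braid operators $T_i$. In particular, with $k_i=k_{\alpha_i}$, the coproduct is given by
\[
e_i\mapsto e_i\otimes1+k_i\otimes e_i,\qquad f_i\mapsto f_i\otimes k_i^{-1}+1\otimes f_i .
\]
The De Concini--Kac form $U_\BA$ is generated by the $e_i,f_i,k_\lambda$, and the Lusztig form $U^L_\BA$ by the $k_\lambda$ and the divided powers.
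Let $U^e_\BA$ be generated by the $e_i$, $f_ik_i$, $k_{2\lambda}$.
All three are stable under the $T_i^{\pm1}$.

Fix a reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest element of $W$.
Put $w_k=s_{i_1}\cdots s_{i_k}$ for $0\leqq k\leqq N$, so that here $w_0=1$, and put $\beta_k=w_{k-1}\alpha_{i_k}$.
The monomials $e^\bm=e_{\beta_N}^{m_N}\cdots e_{\beta_1}^{m_1}$ in the root vectors form a basis of $U_\BA^+$, and their divided power versions $e^{(\bm)}$ form a basis of $U_\BA^{L,+}$.
The same holds for the opposite order of the factors, and for the $f_\beta$. Moreover
\begin{equation}\label{eq:orth}
\tau(e^\bm,f^{(\bm')})=\tau(e^{(\bm)},f^{\bm'})\in\delta_{\bm,\bm'}\BA^\times .
\end{equation}
See \cite[Chapter 8]{Ja}, and \cite[Section 2]{LTV} for coefficient rings satisfying \eqref{eq:standing}.

Let $\{x_p\}\subset U_\BF^+$ and $\{y_p\}\subset U_\BF^-$ be homogeneous bases dual under $\tau$, and let $\gamma_p\in Q^+$ be the weight of $x_p$.
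By \eqref{eq:orth} they can be taken to be bases of $U_\BA^+$ and $U_\BA^{L,-}$, or of $U_\BA^{L,+}$ and $U_\BA^-$.
Each formula below uses the choice that makes it defined over $\BA$.

\subsection{}\label{ss:Fr}
Let $\ell$ be odd, and let $Q^*$ be the root lattice of $G$. Then
\begin{equation}\label{eq:triv}
\zeta^{(\Lambda^*,Q)}=\zeta^{(Q^*,\Lambda)}=\{1\}.
\end{equation}
Lusztig's Frobenius homomorphism \cite[Chapter 35]{L} gives surjective algebra homomorphisms $\pi$ from $U_\zeta^{L,\pm}$ to the distribution algebras of $N^\pm$.
They send $e_i^{(m)}$ and $f_i^{(m)}$ to the divided powers of exponent $m/\ell_i$ of the Chevalley generators if $\ell_i\mid m$, and to zero otherwise.
In this way rational $G$-modules become $U^L_\zeta$-modules with the same weights, compatibly with tensor products and duals.

Call $\bm$ \emph{divisible} if $\ell_{\beta_k}\mid m_k$ for all $k$, and \emph{restricted} if $m_k<\ell_{\beta_k}$ for all $k$.
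If $\ell_\beta\nmid m$, then $m\beta\notin Q^*$, so $\pi(e_\beta^{(m)})=0$.
Comparing dimensions of weight spaces, we see that the kernel of $\pi$ on $U_\zeta^{L,+}$ is spanned by the $e^{(\bm)}$ with $\bm$ not divisible, and similarly for $U_\zeta^{L,-}$.

The elements $e_\beta^{\ell_\beta}$, $f_\beta^{\ell_\beta}$ and $k_\lambda$ $(\lambda\in\Lambda^*)$ are central in $U_\zeta$ \cite{DK}.
Let $Z^+$ and $Z^-$ be spanned by the $e^\bm$ and the $f^\bm$, respectively, with $\bm$ divisible.
By \eqref{eq:orth} they are the annihilators of the two kernels. Thus $\tau$ and $\pi$ identify the algebra $Z^\pm$ with $\Bbbk[N^\mp]$.
The algebra $Z_{Fr}$ generated by $Z^\pm$ and the $k_\lambda$ $(\lambda\in\Lambda^*)$ is identified with $\Bbbk[K]$ as in \cite{T1}: at $(n_+h,n_-h^{-1})$ the elements
\[
z\in Z^+,\qquad z'k_\gamma\ \ (z'\in Z^-\text{ of weight }-\gamma),\qquad k_\lambda
\]
take the values $z(n_-)$, $z'(n_+^{-1})$, $\lambda(h)$.
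The subalgebra $Z^e\subset U^e_\zeta$ generated by the $z$, $z'k_\gamma$ and $k_{2\lambda}$ corresponds to $\kappa^*\Bbbk[G^0]$.
By the PBW theorem $U_\zeta$ is a finite $Z^e$-module.

\section{Quantized flag manifold}

\subsection{}
For $\lambda\in\Lambda^+$ let $A_\BF(\lambda)$ be the space of matrix coefficients $u\mapsto\langle v^*,uv\rangle$ of the simple $U_\BF$-module of highest weight $\lambda$, where $v^*$ is the coefficient of the highest weight vector.
The sum $A_\BF$ of these spaces is a graded algebra, on which $U_\BF$ acts by $(u\varphi)(u')=\varphi(u'u)$.
Its subalgebra $A_\BA$ consists of the $\varphi$ with $\varphi(U^L_\BA)\subset\BA$. Each $A_\BA(\lambda)$ is the dual of a Weyl module and is free over $\BA$.
A subscript on $A(\lambda)$ indicates a weight space.

We recall the big cell from \cite[Section 3]{T1}.
For $\lambda\in\Lambda$ let $\hat A_\BA(\lambda)$ consist of the linear forms $k_\mu x\mapsto q^{(\lambda,\mu)}\psi(x)$ $(x\in U_\BF^+)$ on $U_\BF^{\geqq0}$, where $\psi$ belongs to the graded $\BA$-dual of $U_\BA^{L,+}$.
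Let $c_\lambda$ be the form for which $\psi$ is the counit, and put $O_\BA=\hat A_\BA(0)$.
Then $\hat A_\BA=\bigoplus_\lambda O_\BA c_\lambda$ is a $U_\BA^{L,\geqq0}$-module algebra, with $c_\lambda c_\mu=c_{\lambda+\mu}$ and $e_ic_\lambda=0$.
Restriction embeds $A_\BA$ in $\hat A_\BA$. For fixed $\psi\in O_\BA$ we have $\psi c_\lambda\in A_\BA$ for all sufficiently dominant $\lambda$.

By \eqref{eq:orth}, the map $u\mapsto\tau(\cdot,u)$ is an algebra isomorphism
\begin{equation}\label{eq:O}
\bigoplus_{\gamma\in Q^+}U^-_{\BA,-\gamma}k_\gamma\cong O_\BA .
\end{equation}
In particular $O_\BF$ is a domain.
Let $z_i\in O_\BA$ be the element of weight $-\alpha_i$ with $e_iz_i=1$. The coproduct gives
\begin{equation}\label{eq:Leib}
e_j(\psi z_i^m)=(e_j\psi)z_i^m+\delta_{ij}\frac{1-q_i^{-2m}}{1-q_i^{-2}}(k_i\psi)z_i^{m-1}.
\end{equation}

\subsection{}
For $\varphi\in A_\BA(\lambda)_\xi$ and $\psi\in A_\BA(\mu)_{\xi'}$ we have by \cite[Lemma 4.1]{T1}
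\begin{equation}\label{eq:comm}
\psi\varphi=q^{(\lambda,\mu)-(\xi,\xi')}\sum_p(y_p\varphi)(x_p\psi).
\end{equation}
For $\lambda\in\Lambda^+$ the extremal vectors $c_{w,\lambda}\in A_\BA(\lambda)_{w\lambda}$ are defined by $c_{1,\lambda}=c_\lambda$ and
$c_{s_iw,\lambda}=f_i^{((w\lambda,\alpha_i^\vee))}c_{w,\lambda}$ for $s_iw>w$.
The coproduct formula for divided powers gives $c_{w,\lambda}c_{w,\mu}=c_{w,\lambda+\mu}$. Put
\[
\phi_{jk}(\mu,\lambda)=(\mu,\lambda)-(w_j\mu,w_k\lambda).
\]

\begin{lemma}\label{lem:minor}
For $j\leqq k$ we have $c_{w_j,\mu}\,c_{w_k,\lambda}=q^{\phi_{jk}(\mu,\lambda)}c_{w_k,\lambda}\,c_{w_j,\mu}$.
\end{lemma}
\begin{proof}
If $y_pc_{w_k,\lambda}\ne0$, then $w_k^{-1}\gamma_p\in Q^+$.
For $r>j$ we have $w_j^{-1}\beta_r>0$, so $e_{\beta_r}$ kills $c_{w_j,\mu}$.
Using the basis $e_{\beta_1}^{m_1}\cdots e_{\beta_N}^{m_N}$, we see that $x_pc_{w_j,\mu}\neq0$ forces $\gamma_p\in\sum_{r\leqq j}\BZ_{\geqq0}\beta_r$, and hence $w_k^{-1}\gamma_p\in-Q^+$.
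So only the term with $\gamma_p=0$ survives in \eqref{eq:comm}.
\end{proof}

\subsection{}\label{ss:A1}
Let $\ell$ be odd.
The transpose of the Frobenius homomorphism embeds $A_1=\Bbbk[N^-\backslash G]$, graded by $\Lambda^*$, in $A_\zeta$ as a graded $U_\zeta^L$-stable subalgebra.
It is central. Indeed, for $\varphi\in A_1$ only the terms with $x_p\in Z^+$ contribute to \eqref{eq:comm}. These $x_p$ act through the counit, and the power of $\zeta$ is $1$ by \eqref{eq:triv}.
By \eqref{eq:O}, $O_\zeta$ is free of rank $n$ over its central subalgebra $\Bbbk[N^+]$, with a basis of weights $-\sum_km_k\beta_k$ indexed by the restricted $\bm$.

For $g\in N^-H^*N^+$ let $[g]_0\in H^*$ be the middle factor.
Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$-th root subgroup $SL_2\subset G$, and define $\dot w$ by reduced expressions.
For dominant $\lambda\in\Lambda^*$, the element $c_{w,\lambda}\in A_1$ is the function $g\mapsto\lambda([g\dot w]_0)$.
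The affine open sets $\CB_w=B^-\backslash B^-N^+\dot w^{-1}$ cover $\CB$, and $\CB_w$ is the locus where all these $c_{w,\lambda}$ are nonzero.

\section{Ring of differential operators}

\subsection{}
Let $\ml_\varphi$ and $\mr_\varphi$ be left and right multiplication by $\varphi$, and $\partial_u$ the action of $u$. Let $\sigma_\mu$ act by $q^{(\mu,\lambda)}$ in degree $\lambda$.
Following \cite{T1}, put
\[
D_\BA=\langle\ml_\varphi,\partial_u,\sigma_\mu\mid\varphi\in A_\BA,\ u\in U_\BA,\ \mu\in\Lambda\rangle\subset\End_\BA(A_\BA),
\]
and $D_\zeta=\Bbbk\otimes_\BA D_\BA$.
These algebras are graded both by degree and by weight.
Let $D^e_\zeta\subset D_\zeta$ be generated by the $\ml_\varphi$, the $\sigma_\mu$ and the $\partial_u$ with $u\in U^e_\zeta$.
Put $\eta_\mu=\partial_{k_\mu}\sigma_{-\mu}$ and $\CS=\{\ml_{c_\lambda}\mid\lambda\in\Lambda^+\}$.

For $\varphi\in A_\BA(\lambda)_\xi$, the two formulas of \cite[Lemma 4.1]{T1} can be written as
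\begin{gather}
\mr_\varphi\,\partial_{k_\xi}\sigma_{-\lambda}=\sum_p\ml_{y_p\varphi}\partial_{x_p},\label{eq:r}\\
\Bigl(\sum_p\ml_{y_p\varphi}\partial_{x_p}\Bigr)\sigma_{2\lambda}
=\Bigl(\sum_p\ml_{(Sx_p)\varphi}\partial_{y_pk_{\gamma_p}}\Bigr)\partial_{k_{2\xi}}.\label{eq:rel}
\end{gather}

The braid group acts on $A_\BA$.
By \cite[Lemma 4.3]{T1}, the conjugation $T\star P=TPT^{-1}$ satisfies $T\star\partial_u=\partial_{T(u)}$ and $T\star\sigma_\mu=\sigma_\mu$. For a weight vector $\varphi$ it satisfies
\begin{equation}\label{eq:braid}
\begin{split}
T_i^{-1}\star\ml_\varphi&=\sum_{m\geqq0}a_m\,\ml_{f_i^{(m)}T_i^{-1}\varphi}\,\partial_{e_i^m},\\
T_i\star\ml_\varphi&=\sum_{m\geqq0}b_m\,\ml_{e_i^{(m)}T_i\varphi}\,\partial_{(f_ik_i)^m},
\end{split}
\end{equation}
where $a_m,b_m\in\BA$ and $a_0=b_0=1$.
So the braid group acts on $D_\zeta$ and preserves $D_\zeta^e$.
If $s_iw>w$, then $T_i^{-1}c_{w,\lambda}$ is a unit multiple of $c_{s_iw,\lambda}$, which is killed by $f_i^{(m)}$ for $m>0$. Hence
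\begin{equation}\label{eq:move}
T_{w^{-1}}^{-1}\star\ml_{c_\lambda}\in\Bbbk^\times\,\ml_{c_{w,\lambda}}\qquad\text{in }D_\zeta .
\end{equation}

\subsection{}
Let $C_\BA\subset\End_\BA(\hat A_\BA)$ be the span of the $\ml_\varphi\partial_x$ with $\varphi\in O_\BA$ and $x\in U_\BA^+$.
It is a subalgebra, the $q$-boson algebra.
Let $\Xi$ be any set of representatives of $\Lambda/2\Lambda$.
The following is an integral form of a result of \cite{T3}.

\begin{proposition}\label{prop:local}
{\rm(i)} Multiplication gives $O_\BA\otimes U_\BA^+\cong C_\BA$. For $\lambda\in\Lambda^+$,
\begin{equation}\label{eq:eta}
\eta_{2\lambda}=\sum_p\ml_{c_{-\lambda}(y_pc_\lambda)}\partial_{x_p},
\end{equation}
and this is a normal element of $C_\BA$.

{\rm(ii)} Let $C'_\zeta$ be the localization of $C_\zeta$ at the elements \eqref{eq:eta}.
The ring of fractions $\CS^{-1}D_\zeta$ exists, and
\[
(\CS^{-1}D^e_\zeta)(0)=C'_\zeta\otimes\Bbbk[\Lambda],\qquad
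(\CS^{-1}D_\zeta)(0)=\bigoplus_{\nu\in\Xi}(C'_\zeta\otimes\Bbbk[\Lambda])\,\eta_\nu ,
\]
where $\Bbbk[\Lambda]$ has the basis $\{\sigma_\mu\}$.
\end{proposition}
\begin{proof}
Take a nonzero sum $\sum_j\varphi_j\otimes x_j$, with all $\varphi_j\ne0$ and the $x_j$ homogeneous and linearly independent.
Let $x_1$ have weight $\gamma$ of minimal height. Choose $\psi\in O_\BF$ of weight $-\gamma$ with $\psi(x_j)=\delta_{1j}$.
For weight reasons $x_j\psi=\delta_{1j}$, so $\sum_j\varphi_j(x_j\psi)=\varphi_1\neq0$.
This proves the first assertion.

Let $\hat D\subset\End_\BA(\hat A_\BA)$ be the algebra spanned by the $\ml_\varphi\partial_x\eta_\nu\sigma_\mu$ with $\varphi\in\hat A_\BA$ and $x\in U_\BA^+$. Its part of degree $\lambda$ is $\ml_{c_\lambda}\hat D(0)$.
The elements of $E=\sum_{\nu\in\Lambda} C_\BA\eta_\nu$ commute with right multiplication by $c_\lambda$.
So $P=\sum_\mu P_\mu\sigma_\mu$ with $P_\mu\in E$ acts by
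\[
P(\psi c_\lambda)=\sum_\mu q^{(\mu,\lambda)}P_\mu(\psi)c_\lambda\qquad(\psi\in O_\BA).
\]
If $P$ kills $A_\BA$, this vanishes for all sufficiently dominant $\lambda$, and every $P_\mu$ is zero.
Thus $\hat D(0)=E\otimes\BA[\Lambda]$, and an element of $\hat D$ is determined by its restriction to $A_\BA$.

Now \eqref{eq:rel} for $\varphi=c_\lambda$ gives \eqref{eq:eta}. This element is normal because it commutes with each generator of $C_\BA$ up to a power of $q$.
For $\varphi=f_ic_{\varpi_i}$, the sum on the right of \eqref{eq:rel} is $\ml_\varphi+(1-q_i^{-2})\ml_{c_{\varpi_i}}\partial_{f_ik_i}$.
Hence $\partial_{f_ik_i}\in C'_\BA\otimes\BA[\Lambda]$, where $C'_\BA\subset E$ is the localization of $C_\BA$ at the elements \eqref{eq:eta}.
It follows that $D_\BA\subset\hat D=\bigcup_\lambda\ml_{c_\lambda}^{-1}D_\BA$, that is, $\hat D=\CS^{-1}D_\BA$.
These localizations are direct limits and commute with $\Bbbk\otimes_\BA(\cdot)$.
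So (ii) will follow once the sum $E=\sum_{\nu\in\Xi}C'_\BA\eta_\nu$ is shown to be direct.

Suppose $\sum_{\nu\in\Xi} P_\nu\eta_\nu=0$ with $P_\nu\in C_\BA$. Fix $i\in I$ and $\psi\in O_\BF$.
Iterating \eqref{eq:Leib}, we find $r\geqq0$ and Laurent polynomials $B_\nu$ with coefficients in $O_\BF$ such that
\[
(P_\nu\eta_\nu)(\psi z_i^m)\,z_i^r=q_i^{-m(\nu,\alpha_i^\vee)}B_\nu(q_i^{2m})\,z_i^m\qquad(m\geqq0).
\]
Since $O_\BF$ is a domain, the Laurent polynomial $\sum_\nu X^{-(\nu,\alpha_i^\vee)}B_\nu(X^2)$ is zero.
Its even and odd parts vanish separately.
Taking $m=0$, we see that the terms $P_\nu\eta_\nu$ with a given parity of $(\nu,\alpha_i^\vee)$ already sum to zero.
Doing this for each $i$ in turn gives $P_\nu=0$ for all $\nu$.
\end{proof}

\subsection{}
We prove Theorem \ref{thm:A}(ii). Let $\ell$ be even, and put $\Omega=(\CS^{-1}D_\zeta)(0)$.
This algebra is graded by weights, is spanned by the $\ml_\varphi\partial_x\eta_\nu\sigma_\mu$ with $\varphi\in O_\zeta$ and $x\in U^+_\zeta$, and acts on $O_\zeta$.
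Call a vector \emph{singular} if all $e_j$ kill it.
Choose $i$ with $d_i=1$.
By \eqref{eq:O} and \eqref{eq:Leib}, both $1$ and $z_i^{\ell/2}$ are nonzero singular vectors.

Let $v$ be either of them.
The module $\Omega v=O_\zeta v$ has highest weight space $\Bbbk v$. Let $L(v)$ be its quotient by the largest graded submodule not containing $v$.
A homogeneous singular vector of lower weight in $L(v)$ generates a proper graded submodule, so it is zero.
Hence the singular vectors of $L(v)$ form the line $\Bbbk v$.
The $e_j$ raise weights, so every nonzero submodule contains a singular vector. Thus $L(v)$ is simple.
The element $\eta_{\varpi_i}$ acts on the singular lines of $L(1)$ and $L(z_i^{\ell/2})$ by $1$ and $\zeta^{-\ell/2}\ne1$. So these modules are not isomorphic.

The center of $\Omega$ is graded.
A central element of nonzero weight preserves singular vectors, so it kills both modules.
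A central element of weight zero acts on $O_\zeta=\Omega\cdot1$ by a scalar.
Therefore the center acts on the two simple modules by the same $\Bbbk$-valued character, which is impossible for an Azumaya algebra. \qed

\section{Center}

\subsection{}
From now on $\ell$ is odd.
For homogeneous $\varphi\in A_1$, the operator $\ml_\varphi$ commutes with all $\ml_\psi$, $\partial_{e_i}$, $\partial_{f_i}$, $\eta_\mu$, by \S\ref{ss:A1} and \eqref{eq:triv}.
It commutes with $\sigma_\mu$ up to a root of unity depending only on $\mu$ and $\deg\varphi$. In particular some power of it is central.
So there is a quasi-coherent $\CO_\CB$-algebra $\DD$ whose sections over an affine open set $\{\varphi\ne0\}$ are $D_\zeta[\ml_\varphi^{-1}](0)$.
The subalgebra $D^e_\zeta$ defines $\DD^e\subset\DD$ in the same way. Put
\[
\CW=\{(B^-g,x,t)\in\CB\times G^0\times H\mid gxg^{-1}\in\Fr(t)^2N^-\}.
\]
This is an open subset of a Zariski locally trivial bundle over $\CB\times H$ with fiber $N^-$. Hence it is smooth and geometrically irreducible. We have $\CV=\CW\times_{G^0}K$.
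Theorem \ref{thm:A}(i) is contained in the next statement.

\begin{theorem}\label{thm:even}
The center of $\DD^e$ is $p_*\CO_\CW$, and the corresponding $\CO_\CW$-algebra $\tilde\DD^e$ is an Azumaya algebra of rank $n^2$.
Moreover $\DD=\DD^e\otimes_{\Bbbk[G^0]}\Bbbk[K]$, so that $\tilde\DD$ is the pullback of $\tilde\DD^e$ to $\CV$.
\end{theorem}

The first step follows \cite[Section 5]{T1}.

\begin{lemma}\label{lem:central}
The elements $\partial_z$ $(z\in Z_{Fr})$ and $\sigma_\mu$ are central in $\DD$.
The resulting homomorphism $\CO_\CB\otimes\Bbbk[G^0\times H]\to\DD^e$ factors through $p_*\CO_\CW$.
\end{lemma}
\begin{proof}
The coproduct of $e_i^{\ell_i}\in U_\zeta$ is $e_i^{\ell_i}\otimes1+k_i^{\ell_i}\otimes e_i^{\ell_i}$, and $e_i^{\ell_i}$, $k_i^{\ell_i}$ act on $A_\zeta$ by $0$, $1$.
Hence $e_i^{\ell_i}$ has central image in $D_\zeta$. The same argument applies to $f_i^{\ell_i}$, and the braid group action extends this to all root vectors.
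For $\lambda\in\Lambda^*$ the element $\eta_\lambda$ is central by \eqref{eq:triv}. Finally, $\sigma_\mu$ commutes with all elements of degree zero.

Let $\varphi\in A_1(\lambda)_\xi$.
By \S\ref{ss:Fr}, only terms with $x_p\in Z^+$ contribute to the left sum in \eqref{eq:rel}, and only terms with $y_p\in Z^-$ to the right sum.
The two sums are then the coactions of $N^-$ and $N^+$ on $\varphi$. As functions of $g$ and $x=n_+hn_-^{-1}$, they are
\begin{equation}\label{eq:coact}
\sum_p\ml_{y_p\varphi}\partial_{x_p}=\varphi(gn_-),\qquad
\sum_p\ml_{(Sx_p)\varphi}\partial_{y_pk_{\gamma_p}}=\varphi(gn_+).
\end{equation}
So \eqref{eq:rel} says $\varphi(\Fr(t)^2gn_-)=\varphi(gn_+h)$.
Since $N^-\backslash G$ is quasi-affine, these equations define the closed subscheme $N^-\Fr(t)^2gn_-=N^-gn_+h$, which is $\CW$.
\end{proof}

\subsection{}
Let $\CW_w\subset\CW$ be the inverse image of $\CB_w$, and put
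\[
X=\{(a,b)\in N^+\times N^-\mid ab\in N^-H^*N^+\}.
\]
Given $a\in N^+$, $b\in N^-$ and $t$, the equation $N^-\Fr(t)^2ab=N^-an_+h$ has a solution $(n_+,h)$ exactly when $(a,b)\in X$, and the solution is unique. Thus
\begin{equation}\label{eq:chart}
\CW_1\cong X\times H,\qquad(B^-a,\,n_+hb^{-1},\,t)\mapsto(a,b,t).
\end{equation}
The algebra $C_\zeta=O_\zeta\otimes U_\zeta^+$ is free of rank $n^2$ over its central subalgebra $\Bbbk[N^+]\otimes Z^+=\Bbbk[N^+\times N^-]$.
By \eqref{eq:eta} and \eqref{eq:coact} we have $\eta_{2\lambda}=\lambda([ab]_0)$ for dominant $\lambda\in\Lambda^*$. Proposition \ref{prop:local} therefore gives
\begin{equation}\label{eq:De}
\DD^e(\CB_1)=C_\zeta|_X\otimes\Bbbk[H].
\end{equation}

Let $X^\circ\subset X$ be the dense open set on which all the elements
\[
\theta_k=[a\dot w_k]_0,\qquad\theta'_k=[ab\dot w_k]_0\qquad(0\leqq k\leqq N)
\]
of $H^*$ are defined. For $1\leqq k\leqq N$ define units on $X^\circ$ by
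\[
u_k=\alpha_{i_k}^*(\theta_k\theta'_{k-1}),\qquad
v_k=\varpi_{i_k}^*\bigl(\theta'_k\theta_{k-1}(\theta_k\theta'_{k-1})^{-1}\bigr).
\]

\begin{proposition}\label{prop:symbols}
We have $C_\zeta|_{X^\circ}\cong\bigotimes_{k=1}^N(u_k,v_k)_{\zeta_{i_k}^{-4}}$.
\end{proposition}
\begin{proof}
For $\lambda\in\Lambda^+$ put
\[
\sL_k(\lambda)=\ml_{c_{w_k,\lambda}},\qquad
\sR_k(\lambda)=\mr_{c_{w_k,\lambda}}\partial_{k_{w_k\lambda}}\sigma_{-\lambda}.
\]
Both are multiplicative in $\lambda$, and both lie in $\ml_{c_\lambda}C_\zeta$ by \eqref{eq:r}.
For dominant $\lambda\in\Lambda^*$, \eqref{eq:r} and \eqref{eq:coact} give
\begin{equation}\label{eq:power}
\sL_k(\lambda)=\ml_{c_\lambda}\,\lambda(\theta_k),\qquad \sR_k(\lambda)=\ml_{c_\lambda}\,\lambda(\theta'_k).
\end{equation}
Hence all $\sL_k(\lambda)$, $\sR_k(\lambda)$ are invertible in the algebra $\bigoplus_{\lambda\in\Lambda}\ml_{c_\lambda}C_\zeta|_{X^\circ}$.
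We extend them multiplicatively to $\lambda\in\Lambda$. Then \eqref{eq:power} holds for all $\lambda\in\Lambda^*$.

Write $\langle P,P'\rangle=m$ if $PP'=\zeta^mP'P$, and abbreviate $\phi=\phi_{jk}(\mu,\lambda)$.
Left and right multiplications commute, and conjugation by $\partial_{k_{w_k\lambda}}\sigma_{-\lambda}$ scales both multiplications by $c_{w_j,\mu}$ by $\zeta^{-\phi}$.
So Lemma \ref{lem:minor} gives
\begin{equation}\label{eq:table}
\begin{gathered}
\langle\sL_j(\mu),\sL_k(\lambda)\rangle=-\langle\sR_j(\mu),\sR_k(\lambda)\rangle=\sgn(k-j)\,\phi,\\
\langle\sL_j(\mu),\sR_k(\lambda)\rangle=\phi .
\end{gathered}
\end{equation}
Put $\Pi_k(\lambda)=\sR_k(\lambda)\sL_k(-\lambda)$ and $\sU'_k=\sL_k(\alpha_{i_k})\sR_{k-1}(\alpha_{i_k})$, and define
\[
\sU_k=\sU'_k\,\sL_0(-2\alpha_{i_k}),\qquad \sV_k=\Pi_k(\varpi_{i_k})\,\Pi_{k-1}(-\varpi_{i_k}).
\]
These have degree zero, so they lie in $C_\zeta|_{X^\circ}$.

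By \eqref{eq:table}, both $\langle\sL_j(\mu),\Pi_k(\lambda)\rangle$ and $\langle\sR_j(\mu),\Pi_k(\lambda)\rangle$ equal $2\phi$ for $j\geqq k$ and $0$ for $j\leqq k$.
So the $\Pi_k(\lambda)$ commute with each other, and so do the $\sV_k$.
Since $w_{k-1}\varpi_{i_k}-w_k\varpi_{i_k}=\beta_k$, we also get
\[
\langle\sL_j(\mu),\sV_k\rangle=\langle\sR_j(\mu),\sV_k\rangle=
\begin{cases}2(w_j\mu,\beta_k)&(j\geqq k),\\0&(j<k).\end{cases}
\]
As $w_{j-1}\alpha_{i_j}=\beta_j=-w_j\alpha_{i_j}$, it follows that $\langle\sU_j,\sV_k\rangle=-4d_{i_k}\delta_{jk}$.

For $j<k$ put $r=(\alpha_{i_j},\alpha_{i_k})$ and $s=(\beta_j,\beta_k)$. Then
\[
\langle\sU'_j,\sU'_k\rangle=(r-s)+(r+s)-(r+s)-(r-s)=0 .
\]
Also $\langle\sL_0(\mu),\sU'_k\rangle=2(\mu,\alpha_{i_k})$ for all $k$. Hence $\langle\sU_j,\sU_k\rangle=-4r+4r=0$.

Finally let $i=i_k$. We have $(\alpha_i,Q)\subset d_i\BZ$ and $(\varpi_i,Q)\subset d_i\BZ$. So the factors of $\sU_k$ commute up to powers of $\zeta_i$, and so do those of $\sV_k$.
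As $\ell_i$ is odd, $\ell_i$-th powers can be taken factor by factor, and \eqref{eq:power} gives $\sU_k^{\ell_i}=u_k$ and $\sV_k^{\ell_i}=v_k$.

We obtain a homomorphism from the stated tensor product to $C_\zeta|_{X^\circ}$.
It is injective on fibers because the fibers of the source are simple. Both algebras are free of rank $n^2$, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:Azumaya}
$C_\zeta|_X$ is an Azumaya algebra over $X$.
\end{proposition}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed.
We begin with the fiber at $(1,1)$.
It acts on the $n$-dimensional fiber $\bar O$ of $O_\zeta$ at $1\in N^+$. Its elements are the sums $\sum\ml_{\varphi_\bm}\partial_{e^\bm}$ over restricted $\bm$, with $\varphi_\bm\in\bar O$.
For restricted $\bm,\bm'$, the specialization of $\tau(e^\bm,f^{\bm'})$ is nonzero exactly when $\bm=\bm'$, by \eqref{eq:orth}.
So the first paragraph of the proof of Proposition \ref{prop:local} applies, and shows that the action is faithful. By dimension, the fiber is $\End_\Bbbk(\bar O)$.

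The non-Azumaya locus is the zero set of the determinant of the map $C_\zeta\otimes C_\zeta^{\rm op}\to\End(C_\zeta)$ of free $\Bbbk[N^+\times N^-]$-modules.
Suppose that it meets $X$, and let $X'$ be an irreducible component of the intersection.
Then $X'$ has codimension one, and Proposition \ref{prop:symbols} shows that it is a component of $X\setminus X^\circ$.

Write $ab=hb'a'$ with $h\in H^*$, $b'\in N^-$, $a'\in N^+$.
The map $(a,b)\mapsto(a',b')$ is an isomorphism of $X$ onto the open subset $\{b'a'\in H^*N^+N^-\}$ of $N^+\times N^-$, and it fixes $(1,1)$.
The set $X\setminus X^\circ$ is the union of the zero sets of the functions $c_{w_k,\varpi_i^*}(a)$ and $c_{w_k,\varpi_i^*}(a')$.
So, for one of the two open embeddings of $X$ in $N^+\times N^-$, we have $X'=X\cap(X''\times N^-)$. Here $X''$ is a component of the zero set of a function on $N^+$ which is an eigenvector for conjugation by $H^*$.
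Thus $X''$ is closed and stable under this conjugation, and it contains $1$.
Hence $(1,1)\in X'$, a contradiction.
\end{proof}

\subsection{}
We can now prove Theorem \ref{thm:even}.
Over $\CB_1$ its first assertion follows from \eqref{eq:De} and Proposition \ref{prop:Azumaya}.
By \eqref{eq:move}, the operator $T=T_{w^{-1}}^{-1}$ induces an algebra isomorphism $\DD^e(\CB_1)\cong\DD^e(\CB_w)$.
So $\DD^e(\CB_w)$ is an Azumaya algebra of rank $n^2$ over its center $Z_w$, and $Z_w$ is a domain.
We must show that the map $\Bbbk[\CW_w]\to Z_w$ of Lemma \ref{lem:central} is bijective.

It is bijective over the principal open set $\CB_w\cap\CB_1$ of $\CB_w$, so it is an inclusion of domains with the same fraction field.
The span of the $\ml_\varphi\partial_u\sigma_\mu$ with $\varphi\in A_1$ and $u\in U_\zeta$ is a subalgebra of $D_\zeta$, stable under the braid group by \eqref{eq:braid}.
The sheaf defined by this subalgebra contains $Z_1$ over $\CB_1$, and hence contains $Z_w$ over $\CB_w$.
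Its sections over $\CB_w$ form a finite $\Bbbk[\CW_w]$-module, since $U_\zeta$ is finite over $Z^e$.
So $Z_w$ is finite over $\Bbbk[\CW_w]$. As $\CW$ is normal, the two rings coincide.

The index of $\Lambda^*$ in $\Lambda$ is odd, so we can take $\Xi\subset\Lambda^*$.
Then $\{k_\nu\}_{\nu\in\Xi}$ is a basis of $\Bbbk[K]$ over $\Bbbk[G^0]$.
Proposition \ref{prop:local} gives $\DD=\bigoplus_{\nu\in\Xi}\DD^e\partial_{k_\nu}$ over $\CB_1$.
Applying $T$, which sends $k_\nu$ to $k_{w\nu}$, gives the same decomposition over $\CB_w$. This proves the last assertion. \qed

\section{Brauer class}

\subsection{}\label{ss:meta}
Let $\St(R)$ be the Steinberg group of $G$ over a commutative ring $R$, with generators $\sx_\alpha(u)$.
Write $\sx_{\pm i}$ for $\sx_{\pm\alpha_i^*}$, and put
\[
\sw_i(u)=\sx_i(u)\sx_{-i}(-u^{-1})\sx_i(u),\qquad\sh_i(u)=\sw_i(u)\sw_i(-1).
\]
Then $\sw_i(-1)$ lifts $\dot s_i$, and $\sh_i(u)$ lifts $\check\alpha_i(u)$, where $\check\alpha_i$ is the $i$-th simple coroot of $G$.
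Fix $i_*\in I$ with $\alpha_{i_*}^*$ long (all roots count as long in the simply laced case). The elements $\{u,v\}=\sh_{i_*}(u)\sh_{i_*}(v)\sh_{i_*}(uv)^{-1}$ are called symbols.
We use two classical results.
\begin{itemize}
\item[(a)] (Stein \cite{S}.) If $R$ is local, $\St(R)\to G(R)$ is surjective, and its kernel is central and generated by the symbols $\{u,v\}$ with $u,v\in R^\times$.
\item[(b)] (Matsumoto \cite{Ma}.) Let $R$ be a field and $c$ a bimultiplicative map from $R^\times\times R^\times$ to an abelian group, with $c(u,1-u)=1$. Then $\{u,v\}\mapsto c(u,v)$ defines a homomorphism on this kernel.
\end{itemize}

Put $\epsilon=\zeta_{i_*}^2$, which has order $\ell$.
For a field $F\supset\Bbbk$, define $\tilde G(F)$ as the pushout of $\St(F)$ along the homomorphism $\{u,v\}\mapsto(u,v)_\epsilon$ to the $\ell$-torsion subgroup of $\Br(F)$.
The $\sx_\alpha(u)$ generate lifts of the groups $N^\pm(F)$, which we identify with $N^\pm(F)$. They are normalized by the inverse image $\tilde H$ of $H^*(F)$.
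Conjugation by $\sw_i(u)$ permutes the lifted root subgroups according to $s_i$.
For $h,h'\in H^*(F)$ put $[h,h']=\tilde h\tilde h'\tilde h^{-1}\tilde h'^{-1}$, using any lifts. We have
\begin{equation}\label{eq:hh}
\sh_i(u)\sh_i(v)=(u,v)_{\zeta_i^2}\sh_i(uv),\qquad
[h,\check\alpha_i(v)]=(\alpha_i^*(h),v)_{\zeta_i^2}.
\end{equation}
Indeed, the standard formulas \cite{Ma}, \cite{St} have the symbol $(\ ,\ )_\epsilon$ for long $\alpha^*_i$ and its $d$-th power for short $\alpha^*_i$.
In the latter case either $\ell$ is prime to $d$ and $\epsilon=(\zeta_i^2)^d$, or $d=3$ divides $\ell$ and $\zeta_i^2=\epsilon^3$. In both cases \eqref{eq:symb} gives \eqref{eq:hh}.

Since $\ell$ is odd, commutators have unique square roots in the kernel of the extension.
The product $\tilde h*\tilde h'=[h,h']^{-1/2}\tilde h\tilde h'$ makes $\tilde H$ an abelian group, and by \eqref{eq:hh} each $\sh_i$ is a homomorphism for this product.
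As $H^*$ is the direct product of the images of the $\check\alpha_i$, there is a unique section $\bs:H^*(F)\to\tilde H$ with
\begin{equation}\label{eq:section}
\bs(\check\alpha_i(u))=\sh_i(u),\qquad\bs(h)\bs(h')=[h,h']^{1/2}\bs(hh').
\end{equation}
We extend it to $G^0(F)$ by $\bs(n_+hn_-)=n_+\bs(h)n_-$.

For $\bv=(B^-g,x,t)\in\CW(F)$ choose $g\in G(F)$, and define $\omega(\bv)\in\Br(F)$ by
\[
\bs(gxg^{-1})=\omega(\bv)\cdot g\,\bs(x)\,g^{-1}.
\]
Because $\alpha_i^*(\Fr(t))=\alpha_i(t)^{\ell_i}$, the element $\bs(\Fr(t)^2)$ is central in $\tilde H$.
Hence the restriction of $\bs$ to $\Fr(t)^2N^-(F)$ commutes with conjugation by $B^-(F)$, and $\omega(\bv)$ does not depend on the choice of $g$.
By Theorem \ref{thm:even} and \S\ref{ss:Br}, Theorem \ref{thm:B} follows from the next statement.

\begin{theorem}\label{thm:class}
For every $\bv\in\CW(F)$ we have $[\tilde\DD^e(\bv)]=\omega(\bv)$.
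\end{theorem}

\subsection{}
For $\tilde g\in N^-\tilde HN^+$ let $[\tilde g]_0\in\tilde H$ be the middle factor.

\begin{lemma}\label{lem:step}
If $\tilde g$ and $\tilde g\sw_i(-1)$ lie in $N^-\tilde HN^+$, then $[\tilde g\sw_i(-1)]_0=[\tilde g]_0\sh_i(u)$ for some $u\in F^\times$.
\end{lemma}
\begin{proof}
Write $\tilde g=n_-[\tilde g]_0\sx_i(u)n'$, where $n'$ is a product of root elements for the positive roots other than $\alpha^*_i$.
Conjugation by $\sw_i(-1)$ keeps $n'$ in $N^+$, and the hypothesis forces $u\neq0$.
The relation $\sw_i(u)\sx_{\pm i}(v)\sw_i(u)^{-1}=\sx_{\mp i}(-u^{\mp2}v)$ gives
\[
\sx_i(u)\sw_i(-1)=\sx_{-i}(u^{-1})\sh_i(u)\sx_i(-u^{-1}),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:generic}
Theorem \ref{thm:class} holds at the points of $X^\circ\times H$.
\end{lemma}
\begin{proof}
Let $\bv=(a,b,t)$ and $x=n_+hb^{-1}$ as in \eqref{eq:chart}, and write $axa^{-1}=\Fr(t)^2n_-$.
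The definition of $\omega=\omega(\bv)$ gives
$ab=\omega\,n_-^{-1}\bs(\Fr(t)^2)^{-1}an_+\bs(h)$ in $\tilde G(F)$. So in $\tilde H$ we have
\begin{equation}\label{eq:ab}
[ab]_0=\omega\,\bs(\theta'_0).
\end{equation}
This step uses only $(a,b)\in X(F)$.

Put $\tilde w_k=\sw_{i_1}(-1)\cdots\sw_{i_k}(-1)$, and define $\chi_k,\chi'_k\in\Br(F)$ by
\[
[a\tilde w_k]_0=\chi_k\bs(\theta_k),\qquad[ab\tilde w_k]_0=\chi'_k\bs(\theta'_k).
\]
Then $\theta_0=1$, $\chi_0=1$ and $\chi'_0=\omega$.
Since $\tilde w_N^{-1}b\tilde w_N\in N^+$, we have $\theta_N=\theta'_N$ and $\chi_N=\chi'_N$.
Lemma \ref{lem:step} and \eqref{eq:section} give $\chi_k=\chi_{k-1}[\theta_{k-1},\theta_k]^{1/2}$, and likewise for $\chi'_k$. Hence
\[
\omega^{-2}=\prod_{k=1}^N[\theta_k,\theta_{k-1}][\theta'_{k-1},\theta'_k]
=\prod_{k=1}^N[\theta_k\theta'_{k-1},\,\theta'_k\theta_{k-1}].
\]
The second equality holds because the extra factors $[\theta_k,\theta'_k][\theta_{k-1},\theta'_{k-1}]^{-1}$ have product $1$.

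By Lemma \ref{lem:step}, $\theta_{k-1}^{-1}\theta_k$ and $\theta_{k-1}'^{-1}\theta'_k$ lie in the image of $\check\alpha_{i_k}$. So
$\theta'_k\theta_{k-1}=\theta_k\theta'_{k-1}\check\alpha_{i_k}(v_k)$.
Now \eqref{eq:hh}, \eqref{eq:symb} and Proposition \ref{prop:symbols} give
\[
\omega^{-2}=\prod_k(u_k,v_k)_{\zeta_{i_k}^2}
=\prod_k(u_k,v_k)_{\zeta_{i_k}^{-4}}^{\,-2}=[\tilde\DD^e(\bv)]^{-2}.
\]
Both $\omega$ and $[\tilde\DD^e(\bv)]$ have odd order, so they are equal.
\end{proof}

We turn to an arbitrary $\bv\in\CW(F)$. Let $R$ be the local ring of $\CW$ at the image of $\bv$.
The tautological $R$-point has the form $(B^-g,x,t)$ with $g\in G(R)$.
Lift $g$ to $\hat g\in\St(R)$.
Lift $x$ and $y=gxg^{-1}$ to $\hat x,\hat y\in\St(R)$ by the rule
\[
n_+\prod_i\check\alpha_i(t_i)\,n_-\longmapsto n_+\prod_i\sh_i(t_i)\,n_- ,
\]
for a fixed order on $I$.
By (a), $\hat y(\hat g\hat x\hat g^{-1})^{-1}$ is a product of symbols of units of $R$.
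Over any field $F'$ receiving $R$, this rule differs from $\bs$ by a product of powers of the $(t_i,t_j)_\epsilon$. By \eqref{eq:hh} and \eqref{eq:section}, the exponents do not depend on $F'$.
So there is a product $\omega_R\in\Br(R)$ of classes of symbol algebras whose image in each $\Br(F')$ is the value of $\omega$ at the corresponding point.

By Lemma \ref{lem:generic}, $\omega_R$ and $[\tilde\DD^e]$ agree over the fraction field of $R$.
As $R$ is regular, they agree in $\Br(R)$, and hence in $\Br(F)$. This proves Theorems \ref{thm:class} and \ref{thm:B}. \qed

\begin{corollary}\label{cor:order}
For any $u,v\in F^\times$ there is $\bv\in\CV(F)$ with $[\tilde\DD(\bv)]=(u,v)_\zeta$.
The class of $\tilde\DD$ in $\Br(\CV)$ has order $\ell$.
\end{corollary}
\begin{proof}
Take $i$ with $d_i=1$, and put $a=\sx_i(u)$, $b=\sx_{-i}((v^2-1)/u)$, $t=1$.
Then $\theta'_0=\check\alpha_i(v)^2$, so this point of $\CW$ lifts to $\CV(F)$.
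We have $[ab\sw_i(-1)]_0=[a\sw_i(-1)]_0=\sh_i(u)$.
By \eqref{eq:ab} and Lemma \ref{lem:step} this equals $\omega\,\sh_i(v^2)\sh_i(uv^{-2})$. Hence $\omega=(u,v^2)_{\zeta^2}=(u,v)_\zeta$.
This class has order $\ell$ when $F=\Bbbk(u,v)$ with $u,v$ indeterminates.
On the other hand $[\tilde\DD^e]^\ell=1$, since this holds at the generic point of $\CW$.
\end{proof}

\section{Splitting properties}

\subsection{}
We prove Theorem \ref{thm:C}.
All our objects are defined over the subfield of $\Bbbk$ generated by $\zeta'$, which is perfect.
An \'etale cover and a splitting over its algebraic closure descend to a finite separable extension. So we may assume that $\Bbbk$ is algebraically closed.

Let $R$ be the henselization of the local ring of $G^0$ at a closed point $x_0$.
It is enough to split $\tilde\DD^e$ on $\CW_R=\CW\times_{G^0}\Spec R$. Indeed, such a splitting is defined over an \'etale neighborhood of $x_0$, finitely many of these neighborhoods cover $G^0$, and we can pull them back to $K$.
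The scheme $\CW_R$ is regular and noetherian. By Theorem \ref{thm:class} it suffices to prove $\omega(\bv)=1$ at each of its generic points $\bv=(B^-g,x,t)$.
Let $F$ be the residue field of $\bv$. Note that $x\in G^0(R)$.

Every unit of $R$ is an $\ell$-th power.
By (a), the map $\St(R)\to\tilde G(F)$ therefore factors through a homomorphism $\iota:G(R)\to\tilde G(F)$. It agrees with $\bs$ on $G^0(R)$.

Write the Jordan decomposition of $x_0$ as $x_0=g_0s u g_0^{-1}$, with $s\in H^*(\Bbbk)$ and $u$ unipotent in the centralizer $L$ of $s$.
Since $\ell$ is invertible in $\Bbbk$, we have $u=y_0^\ell$ for a unipotent $y_0\in L$.
We claim that
\[
G\times L\to G,\qquad(g_1,y)\mapsto g_1sy^\ell g_1^{-1}
\]
is smooth at $(g_0,y_0)$.
Up to translations, the differential of $y\mapsto y^\ell$ at $y_0$ is $\sum_{j=0}^{\ell-1}\operatorname{Ad}(y_0)^j$, all of whose eigenvalues are $\ell\ne0$.
Also $1-\operatorname{Ad}(su)$ is invertible on $\operatorname{Lie}G/\operatorname{Lie}L$. So the differential is surjective, as claimed.
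As $R$ is henselian, we can write
\[
x=g_1sy^\ell g_1^{-1}\qquad(g_1\in G(R),\ y\in L(R)).
\]

The point $\bv$ lies over the generic point of $\CW$, so the centralizer of $\Fr(t)^2$ is $H^*$.
After changing $g$ by an element of $N^-(F)$ we have $gxg^{-1}=\Fr(t)^2$. Put $g'=gg_1$.
The elements $s'=g'sg'^{-1}$ and $y'=g'yg'^{-1}$ commute with $s'y'^\ell=\Fr(t)^2$, so they lie in $H^*(F)$.
The kernel of $\tilde G(F)\to G(F)$ is killed by $\ell$. Hence
\[
g'\iota(y)^\ell g'^{-1}=\bs(y')^\ell=\bs(y'^\ell).
\]

Take the Bruhat normal form $g'=n_1\dot whn_2$, with $n_1\in N^+$, $h\in H^*$ and $n_2\in N^+\cap\dot w^{-1}N^-\dot w$.
Its uniqueness and the equation $g's=s'g'$ show that $s'=\dot ws\dot w^{-1}$, that $n_2$ commutes with $s$, and that $n_1$ commutes with $s'$.
The last two facts remain true in $\tilde G(F)$, since $\tilde H$ normalizes $N^+(F)$.
Moreover $[h,s]=1$ because $s$ is an $\ell$-th power in $H^*(\Bbbk)$, and $\dot w\iota(s)\dot w^{-1}=\iota(s')$ because $\dot w\in G(R)$.
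So $g'\iota(s)g'^{-1}=\bs(s')$. Altogether
\[
g\,\bs(x)\,g^{-1}=g'\iota(s)\iota(y)^\ell g'^{-1}=\bs(s')\bs(y'^\ell)=\bs(gxg^{-1}),
\]
and $\omega(\bv)=1$. \qed

\subsection{}
It remains to prove Theorem \ref{thm:D}. Let $\Bbbk$ be algebraically closed.
We will compare the determinants of splitting bundles on different fibers of $\delta$.
If a vector bundle of rank $r$ on $\CB$ has determinant $\CO_\CB(\nu)$, with $\nu\in\Lambda^*$, we call $\nu/r\in\Lambda\otimes{\mathbb Q}$ its \emph{slope}.

For $t\in H$ put $y(t)=((\Fr(t),\Fr(t)^{-1}),t)\in\CY$.
For $\lambda\in\Lambda$ define $t_\lambda\in H$ by $\mu(t_\lambda)=\zeta^{(\mu,\lambda)}$.
There are only finitely many $t_\lambda$.
By \eqref{eq:triv}, $\Fr(t_\lambda)$ is central in $G$, so $\CB\times\{y(t_\lambda)\}\subset\CV$.

\begin{lemma}\label{lem:slope}
Every splitting bundle of $\tilde\DD$ on $\CB\times\{y(t_\lambda)\}$ has slope in $\lambda+\rho+\Lambda^*$, where $\rho=\sum_i\varpi_i$.
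\end{lemma}
\begin{proof}
Let $\CM_\lambda$ be the $\DD$-module defined by $\bigoplus_{\mu\in\Lambda^*}A_\zeta(\lambda+\mu)$.
On it $Z^\pm$ act through the counit, while $\sigma_\mu$ $(\mu\in\Lambda)$ and $\partial_{k_\mu}$ $(\mu\in\Lambda^*)$ act by $\zeta^{(\mu,\lambda)}$.
So it is a module over the restriction of $\tilde\DD$ to $\CB\times\{y(t_\lambda)\}$.
Its sections over $\CB_1$ form the free module $O_\zeta c_\lambda$ of rank $n$.
By \S\ref{ss:A1}, the average of the weights of its fiber at the $H$-fixed point of $\CB_1$ is
\[
\lambda-\frac12\sum_{\beta>0}(\ell_\beta-1)\beta=\lambda+\rho-\rho^*,\qquad\rho^*=\sum_i\varpi_i^*.
\]
For $\varphi\in A_1$, the terms with $m>0$ in \eqref{eq:braid} act by zero on $A_\zeta$.
Hence $T=T_{w^{-1}}^{-1}$ satisfies $T(\varphi\psi)=T(\varphi)T(\psi)$ for $\psi\in A_\zeta$. It identifies $\CM_\lambda|_{\CB_1}$ with $\CM_\lambda|_{\CB_w}$ and transforms weights by $w$.
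So $\CM_\lambda$ is locally free of rank $n$, and is a splitting bundle.

The weights make $\det\CM_\lambda$ an $H$-equivariant line bundle, of the form $\CO_\CB(\nu)$ twisted by a character $\chi$.
At the fixed point of $\CB_w$ we get $w\nu+\chi=n\,w(\lambda+\rho-\rho^*)$.
Averaging over $W$ gives $\chi=0$, so $\CM_\lambda$ has slope $\lambda+\rho-\rho^*$.
Any other splitting bundle is the tensor product of $\CM_\lambda$ with a line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) Suppose that $\tilde\DD\otimes\delta^*\CA^{\rm op}$ has a splitting bundle $\CM$.
Let $y\in\CY$ be a closed point over $(\Fr(t_\lambda)^2,t_\lambda)\in G^0\times H$.
By Theorem \ref{thm:even}, the restriction of $\tilde\DD$ to $\CB\times\{y\}$ is the same as for $y=y(t_\lambda)$.
Since $\CA(y)$ is a matrix algebra, $\CM|_{\CB\times\{y\}}$ is a sum of copies of one splitting bundle of this restriction. So its slope lies in $\lambda+\rho+\Lambda^*$.

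The morphism $\CV\to\CW$ is finite and flat of degree $2^{|I|}$. Let $\CM'$ be the direct image of $\CM$.
Its restriction to $\CB\times\{(\Fr(t_\lambda)^2,t_\lambda)\}$ has a filtration with $2^{|I|}$ subquotients of the form $\CM|_{\CB\times\{y\}}$. Hence this restriction has slope in $\lambda+\rho+2^{-|I|}\Lambda^*$.
Every line bundle on $\CW$ comes from $\CB$, since $\CW$ is open in an affine space bundle over $\CB\times H$. So the slope does not depend on $\lambda$.
It follows that $2^{|I|}\Lambda\subset\Lambda^*$. This is impossible, as $\Lambda/\Lambda^*$ has odd order greater than one.

(ii) Choose adjacent $i,j\in I$, and let $\gamma_0$ be the root with $\gamma_0^\vee=\alpha_i^\vee+\alpha_j^\vee$.
Let $(\gamma,\mu)$ run through the three orthogonal pairs
\[
(\alpha_i,\varpi_j),\qquad(\alpha_j,\varpi_i),\qquad(\gamma_0,\varpi_i-\varpi_j).
\]
Let $H_\mu\subset H$ be the image of the cocharacter $|\Lambda/Q|\,(\mu,\cdot)$. It is a one-dimensional torus containing $t_\mu$.
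Let $\Gamma$ be the union of the finitely many curves $y(t_\lambda H_\mu)$ with $\lambda\in\Lambda$.

Let ${\mathbb P}_\gamma\cong{\mathbb P}^1$ be the orbit of the base point of $\CB$ under the root subgroup $SL_2$ attached to $\gamma^*$.
This subgroup commutes with $\Fr(t_\lambda H_\mu)$, so ${\mathbb P}_\gamma\times y(t_\lambda H_\mu)\subset\delta^{-1}(\Gamma)$.
The degree of $\CO_\CB(\nu)$ on ${\mathbb P}_\gamma$ is $(\nu,\gamma^\vee)/\ell_\gamma$.

Suppose that $\tilde\DD$ has a splitting bundle on $\delta^{-1}(\Gamma)$, and let $f(\lambda)$ be its slope on $\CB\times\{y(t_\lambda)\}$.
Degrees are constant in connected families. Hence $(f(\lambda+\mu),\gamma^\vee)=(f(\lambda),\gamma^\vee)$ for each of the three pairs.
Take $\lambda=r\varpi_i+s\varpi_j$.
The first two pairs show that $(f(\lambda),\alpha_i^\vee)=\Phi(r)$ and $(f(\lambda),\alpha_j^\vee)=\Psi(s)$ for functions $\Phi,\Psi$ of one variable.
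The third gives
\[
\Phi(r+1)+\Psi(s-1)=\Phi(r)+\Psi(s).
\]
So $\Phi(r+1)-\Phi(r)$ does not depend on $r$. It is zero, because $f$ takes only finitely many values.
But Lemma \ref{lem:slope} gives $\Phi(r)\equiv r+1\pmod{\ell_i}$, and $\ell_i>1$. This contradiction proves (ii).
\end{proof}

\end{document}
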